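\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Hypersurfaces through a point over a field extension]{Hypersurfaces passing through a point defined over an arbitrary finite extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N05; Secondary 12F15, 14G15, 14J70}
\keywords{hypersurface, Hilbert function, inseparable extension, finite fields}

\begin{abstract}
Let $E/F$ be any finite field extension. We determine the largest number of conditions that a point of $\PP^n(E)$ can impose on hypersurfaces of degree $d$ over $F$, and we show that one point attains this maximum for all $d$ at once. Earlier theorems of Asgarli--Ghioca--Reichstein and Asgarli--Love--Yip treat separable extensions and a single degree. Over a fixed finite field we also show that the number of conditions imposed by a random point is asymptotically distributed like the rank of a random matrix, when $n=2$ and $d\to\infty$, and when $n\to\infty$ and $d$ is arbitrary.
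\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $S_d$ be the space of forms of degree $d$ in $x_0,\ldots,x_n$ over $F$. Its dimension is
\[ m_d=\binom{n+d}{n}. \]
Let $E/F$ be a field extension of finite degree $r$. The \emph{Hilbert function} of a point $P\in\PP^n(E)$,
\[ H_P(d)=m_d-\dim_F\{f\in S_d \mid f(P)=0\}, \]
counts the conditions that $P$ imposes on $S_d$. It is the rank of an $F$-linear map $S_d\to E$, so it is at most $\min(r,m_d)$.

Asgarli, Ghioca and Reichstein \cite[Theorem 1.1]{AGR} proved that some $P$ attains this bound if $E/F$ is separable, $r=m_d$ and $|F|>2$. Asgarli, Love and Yip \cite[Theorem 1.2]{ALY} removed the last two hypotheses:
\begin{equation}\label{e.ALY}
\begin{gathered}
\text{if $E/F$ is separable, then for each $n,d\ge1$ there is a point}\\
\text{$P\in\PP^n(E)$ with $H_P(d)=\min(r,m_d)$.}
\end{gathered}
\end{equation}
The point in \eqref{e.ALY} depends on $d$. Can one point serve for every degree? And what happens without separability? Our main result answers both questions.

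If $\operatorname{char}F=0$, put $h_E(d)=\min(r,m_d)$. If $\operatorname{char}F=p>0$, let $E_j=F(E^{p^j})$ be the subfield generated over $F$ by the $p^j$-th powers. Put $h_E(d)=0$ for $d<0$, $h_E(0)=1$, and recursively, for $d\ge1$,
\begin{equation}\label{e.h}
h_E(d)=\min\Big\{[E:F],\ \sum_{\epsilon\in\{0,\ldots,p-1\}^n}h_{E_1}\Big(\Big\lfloor\frac{d-|\epsilon|}{p}\Big\rfloor\Big)\Big\},
\end{equation}
where $|\epsilon|=\epsilon_1+\cdots+\epsilon_n$.

\begin{theorem}\label{thm.main}
Let $E/F$ be any finite field extension and let $n\ge1$. Then $H_P(d)\le h_E(d)$ for all $P\in\PP^n(E)$ and all $d\ge 0$. Moreover, there is a point $P\in\PP^n(E)$ such that $H_P(d)=h_E(d)$ for every $d\ge0$.
\end{theorem}

\begin{corollary}\label{cor.main}
(a) If $E/F$ is simple (for example, separable), then there is a point $P\in\PP^n(E)$ such that $H_P(d)=\min(r,m_d)$ for every $d\ge0$.

\smallskip
(b) Let $\operatorname{char}F=p>0$ and $d\ge1$. Some point of $\PP^n(E)$ lies on no hypersurface of degree $d$ defined over $F$ if and only if
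\[ [F(E^{p^j}):F]\ge\binom{n+\lfloor d/p^j\rfloor}{n}\qquad\text{for all } j\ge0. \]
\end{corollary}

The conditions with $j\ge1$ cannot be omitted, even when $r=m_d$ and $E$ is generated by $n$ elements. For example, take $n=2$, $F=\F_2(s,t)$ and $E=\F_{2^7}(\sqrt s,\sqrt t)$. Then $r=28=m_6$, but \eqref{e.h} gives $h_E(6)=7+6+6+6=25$.

Over $F=\F_q$ one can also ask how many points impose the expected number of conditions. Lower bounds for their proportion are given in \cite{ALY}, and the last section of that paper discusses a result and a conjecture on this question. The natural guess, for which we claim no credit, is that the map $S_d\to\F_{q^r}$ behaves like a random matrix. We prove this in two regimes.

For integers $k,c\ge0$, put $r=m_d-k+c$ and let $\pi_{n,d}(k,c)$ be the proportion of points $P\in\PP^n(\F_{q^r})$ for which this map has a kernel of dimension $k$, and hence a cokernel of dimension $c$. Set
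\[ \eta_k=\prod_{i=1}^k(1-q^{-i}),\qquad w(k,c)=q^{-kc}\frac{\eta_\infty}{\eta_k\eta_c}. \]

\begin{theorem}\label{thm.density}
Fix a prime power $q$ and integers $k,c\ge0$. Then

\smallskip
(a) $\pi_{2,d}(k,c)\to w(k,c)$ as $d\to\infty$;

\smallskip
(b) $\pi_{n,d}(k,c)\to w(k,c)$ as $n\to\infty$, uniformly in $d\ge1$.
\end{theorem}

In particular, in both regimes the points sought in \cite{AGR} have limiting density $\prod_{i\ge1}(1-q^{-i})$. For $q=2$ this is about $0.2888$. We have not been able to determine the limit as $d\to\infty$ for a fixed $n\ge3$. Part (b) only shows that all limit points are close to $w(k,c)$ once $n$ is large.

The paper is organized in the following way. In Section~\ref{sect.bound} we prove the upper bound in Theorem~\ref{thm.main} and deduce Corollary~\ref{cor.main} from the theorem. In Section~\ref{sect.infinite} we show by a differentiation argument that the bound is attained over infinite fields. Finite fields are treated in Section~\ref{sect.finite}, which is the only place where \eqref{e.ALY} is used. The two parts of Theorem~\ref{thm.density} are proved in Sections~\ref{sect.plane} and~\ref{sect.high}.

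\section{The upper bound}\label{sect.bound}

We work with more general sets of monomials. Let $\N=\{0,1,2,\ldots\}$. A \emph{lower set} is a finite set $\Delta\subset\N^n$ such that $\alpha\in\Delta$ and $0\le\beta\le\alpha$ (coordinatewise) imply $\beta\in\Delta$. Let $V_\Delta\subset F[x_1,\ldots,x_n]$ be the span of the monomials $x^\alpha$, $\alpha\in\Delta$. For $a\in E^n$ put $V_\Delta(a)=\{f(a)\mid f\in V_\Delta\}$. When $\Delta$ is the simplex $\Sigma_d=\{\alpha\mid |\alpha|\le d\}$, we write $V_d$ for $V_\Delta$.

Permuting coordinates does not change $H_P$. So we may always assume that $P=(1:a_1:\cdots:a_n)$, and then $H_P(d)=\dim_F V_d(a)$.

In characteristic $0$ put $\rho_E(\Delta)=\min(r,|\Delta|)$. In characteristic $p$, the letter $\epsilon$ will range over $\{0,\ldots,p-1\}^n$, and we put
\[ \Delta_\epsilon=\{\beta\in\N^n\mid p\beta+\epsilon\in\Delta\}. \]
These are lower sets contained in $\Delta_0$, and $\sum_\epsilon|\Delta_\epsilon|=|\Delta|$. If $|\Delta|\ge2$, then $\Delta$ contains $0$ and a unit vector, so $|\Delta_\epsilon|<|\Delta|$ for all $\epsilon$. We may therefore define $\rho_E(\Delta)=|\Delta|$ for $|\Delta|\le1$, and otherwise
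\begin{equation}\label{e.rho}
\rho_E(\Delta)=\min\Big\{[E:F],\ \sum_\epsilon\rho_{E_1}(\Delta_\epsilon)\Big\}.
\end{equation}
This formula also holds when $|\Delta|\le1$. By induction, $\rho_E(\Delta)\le|\Delta|$, the function $\rho_E$ is monotone under inclusion, and $\rho_E(\Sigma_d)=h_E(d)$. Thus the next lemma contains the upper bound of Theorem~\ref{thm.main}.

\begin{lemma}\label{lem.upper}
For every $a\in E^n$ we have $\dim_F V_\Delta(a)\le\rho_E(\Delta)$.
\end{lemma}

\begin{proof}
This is clear in characteristic $0$, and when $|\Delta|\le 1$. In characteristic $p$, the point $a^p=(a_1^p,\ldots,a_n^p)$ lies in $E_1^n$, and $V_\Delta(a)=\sum_\epsilon a^\epsilon V_{\Delta_\epsilon}(a^p)\subset E$. The lemma follows by induction on $|\Delta|$.
\end{proof}

Corollary~\ref{cor.main} follows from Theorem~\ref{thm.main} and the next lemma, applied to $\Delta=\Sigma_d$.

\begin{lemma}\label{lem.rho}
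(a) If $E/F$ is simple, then $\rho_E(\Delta)=\min(r,|\Delta|)$.

\smallskip
(b) In characteristic $p$, we have $\rho_E(\Delta)=|\Delta|$ if and only if $|\Delta\cap p^j\N^n|\le[E_j:F]$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We may assume that $\operatorname{char}F=p$ and $|\Delta|\ge2$, and we argue by induction on $|\Delta|$.

(a) A lower set with more than $r$ elements contains one with exactly $r$ elements. By monotonicity we may assume that $|\Delta|\le r$. If $E=F(\theta)$, then $E_1=F(\theta^p)$ is simple and $[E:E_1]\in\{1,p\}$.

We claim that $|\Delta_0|\le[E_1:F]$. This is clear if $E_1=E$, so suppose $[E_1:F]=r/p$. For each nonzero $\beta\in\Delta_0$ choose $i$ with $\beta_i>0$, and let $e_i$ be the $i$-th unit vector. The $p$ vectors $p\beta-te_i$, $0\le t<p$, are nonzero elements of $\Delta$. Each of them determines $\beta$, by dividing by $p$ and rounding up. Hence $p(|\Delta_0|-1)\le r-1$, which proves the claim. By induction $\rho_{E_1}(\Delta_\epsilon)=|\Delta_\epsilon|$ for all $\epsilon$, so $\rho_E(\Delta)=|\Delta|$.

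(b) By \eqref{e.rho}, we have $\rho_E(\Delta)=|\Delta|$ exactly when $|\Delta|\le r$ and $\rho_{E_1}(\Delta_\epsilon)=|\Delta_\epsilon|$ for all $\epsilon$. Since $\Delta_\epsilon\subset\Delta_0$ and $(E_1)_j=E_{j+1}$, the latter condition is equivalent, by induction, to $|\Delta_0\cap p^j\N^n|\le[E_{j+1}:F]$ for all $j\ge0$. Finally, $|\Delta_0\cap p^j\N^n|=|\Delta\cap p^{j+1}\N^n|$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main} over infinite fields}\label{sect.infinite}

In this section $F$ is infinite. As in \cite[Section 2]{AGR}, we regard $E^n$ as the affine space $F^{nr}$ with its Zariski topology. Finitely many nonempty open subsets always have a common point. Let $U(\Delta,E)\subset E^n$ be the set where $\dim_FV_\Delta(a)$ takes its largest value. It is nonempty, and it is open because it is defined by the nonvanishing of minors.

The first lemma is in the spirit of Terracini's lemma. It depends on $E$ being a field.

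\begin{lemma}\label{lem.derivative}
Let $a\in U(\Delta,E)$ and suppose $V_\Delta(a)\ne E$. Then $K=\{f\in V_\Delta\mid f(a)=0\}$ is closed under the partial derivatives $\partial_1,\ldots,\partial_n$.
\end{lemma}

\begin{proof}
Let $f\in K$. Since $\Delta$ is a lower set, $\partial_if\in V_\Delta$. Suppose that $\partial_if(a)\ne0$. Then there is $b\in E$ with $b\,\partial_if(a)\notin V_\Delta(a)$. Put $a(t)=a+tbe_i$. We have $f(a(t))=t\,g(t)$ with $g\in E[t]$ and $g(0)=b\,\partial_if(a)$.

Choose $f_1,\ldots,f_s\in V_\Delta$ whose values at $a$ form a basis of $V_\Delta(a)$. The elements $f_1(a(t)),\ldots,f_s(a(t)),g(t)$ of $E$ depend polynomially on $t\in F$ and are linearly independent over $F$ at $t=0$. So they are independent for some $t\ne0$. For this $t$ we get $\dim V_\Delta(a(t))\ge s+1$, contradicting $a\in U(\Delta,E)$.
\end{proof}

\begin{lemma}\label{lem.frobenius}
Let $\operatorname{char}F=p$ and let $U\subset E_1^n$ be nonempty and open. Then $\{a\in E^n\mid a^p\in U\}$ is nonempty and open.
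\end{lemma}

\begin{proof}
Let $b_1,\ldots,b_r$ be an $F$-basis of $E$. The $F$-span of $b_1^p,\ldots,b_r^p$ is the $F$-span of all $p$-th powers. It is a subring of $E$, hence a field, and so it equals $E_1$. Since $(\sum t_ib_i)^p=\sum t_i^pb_i^p$, the map $a\mapsto a^p$ is the coordinatewise $p$-th power map of $F^{nr}$, followed by a linear surjection onto $E_1^n$. Each of these maps pulls nonzero polynomials back to nonzero polynomials. As $F$ is infinite, the lemma follows.
\end{proof}

\begin{proposition}\label{prop.infinite}
For every lower set $\Delta$, the largest value of $\dim_FV_\Delta(a)$, $a\in E^n$, is $\rho_E(\Delta)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.upper} it suffices to find $a$ with $\dim V_\Delta(a)\ge\rho_E(\Delta)$. We may assume that $|\Delta|\ge2$ and that $V_\Delta(a)\ne E$ for all $a$. Then Lemma~\ref{lem.derivative} applies to every $a\in U(\Delta,E)$.

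In characteristic $0$, a nonzero element of $K$ could be differentiated until it became a nonzero constant, which does not vanish at $a$. So $K=0$ and we are done.

In characteristic $p$ we use induction on $|\Delta|$, for all finite extensions of $F$ simultaneously. By Lemma~\ref{lem.frobenius} there is $a\in U(\Delta,E)$ with $a^p\in U(\Delta_\epsilon,E_1)$ for all $\epsilon$. Each $f\in V_\Delta$ has a unique expression
\[ f=\sum_\epsilon x^\epsilon f_\epsilon(x_1^p,\ldots,x_n^p),\qquad f_\epsilon\in V_{\Delta_\epsilon}. \]
Suppose $f(a)=0$, and put $g=\sum_\epsilon f_\epsilon(a^p)x^\epsilon\in E[x_1,\ldots,x_n]$. Polynomials in $x_1^p,\ldots,x_n^p$ have zero derivatives. So $\partial^\gamma g(a)=\partial^\gamma f(a)$ for every $\gamma\in\N^n$, and this is $0$ by Lemma~\ref{lem.derivative}. Since $g$ has degree less than $p$ in each variable, Taylor's formula gives $g=0$.

Thus $f(a)=0$ if and only if $f_\epsilon(a^p)=0$ for all $\epsilon$. Consequently
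\[ \dim V_\Delta(a)=\sum_\epsilon\dim V_{\Delta_\epsilon}(a^p)=\sum_\epsilon\rho_{E_1}(\Delta_\epsilon)\ge\rho_E(\Delta).\qedhere \]
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm.main} for infinite $F$]
For any $a$, the chain $V_0(a)\subset V_1(a)\subset\cdots$ is constant as soon as two consecutive terms agree. Hence $V_d(a)=V_r(a)$, and so $U(\Sigma_d,E)=U(\Sigma_r,E)$, for all $d\ge r$. A point $a\in\bigcap_{d\le r}U(\Sigma_d,E)$ therefore lies in every $U(\Sigma_d,E)$. By Proposition~\ref{prop.infinite}, $\dim V_d(a)=h_E(d)$ for all $d$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main} over finite fields}\label{sect.finite}

Let $F=\F_q$ and $E=\F_Q$, where $Q=q^r$. By Lemma~\ref{lem.rho}(a), $h_E(d)=\min(r,m_d)$. We may assume $r\ge2$. Define $D$, $u$ and $v$ by
\[ m_{D-1}<r\le m_D,\qquad u=m_D-r,\qquad v=r-m_{D-1}. \]
Injectivity of evaluation passes to lower degrees, and surjectivity to higher degrees. So it suffices to find $a\in E^n$ such that
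\begin{itemize}
\item[(I)] no nonzero element of $V_{D-1}$ vanishes at $a$, and
\item[(S)] $V_D(a)=E$.
\end{itemize}

\begin{lemma}\label{lem.easy}
Such a point exists if $u=0$, or $D\le2$, or $v\le n$.
\end{lemma}

\begin{proof}
If $u=0$ or $D=1$, apply \eqref{e.ALY} in degree $D$.

If $D=2$, then \eqref{e.ALY} gives $b\in E^n$ with $V_2(b)=E$. Enlarge $V_1(b)$ to a subspace of dimension $n+1$ and choose a basis $1,a_1,\ldots,a_n$ of it. Then $a$ satisfies (I) and (S).

If $D\ge3$ and $v\le n$, then \eqref{e.ALY} in degree $D-1$ gives a point $a$ satisfying (I). Suppose (S) fails. Then some nonzero $c\in E$ is orthogonal to $V_D(a)$ under the trace form. The space $cV_1(a)$ has dimension $n+1$ and is orthogonal to $V_{D-1}(a)$. This is impossible, since $V_{D-1}(a)$ has codimension $v\le n$.
\end{proof}

Note that $u=0$ when $n=1$. We may thus assume that
\begin{equation}\label{e.range}
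n\ge2,\qquad D\ge3,\qquad u\ge1,\qquad v\ge n+1.
\end{equation}
We will count incidences between points and hypersurfaces, as is done in \cite{AGR} and \cite{ALY}. Treating (I) and (S) together has the advantage that only irreducible hypersurfaces need to be counted.

We use two standard estimates. A geometrically integral projective curve $C$ over $\F_Q$ of arithmetic genus $g$ satisfies, by \cite{AP},
\begin{equation}\label{e.AP}
\big||C(\F_Q)|-Q-1\big|\le2g\sqrt Q.
\end{equation}
An absolutely irreducible affine variety $X$ over $\F_Q$ of dimension $\ell\ge 1$ and degree $\delta$ satisfies
\begin{equation}\label{e.CM}
\big||X(\F_Q)|-Q^\ell\big|\le(\delta-1)(\delta-2)Q^{\ell-1/2}+5\delta^{13/3}Q^{\ell-1},
\end{equation}
provided that $X$ is a hypersurface or $Q>2(\ell+1)\delta^2$; see \cite[Theorems 5.2 and 7.1]{CM}.

\begin{lemma}\label{lem.absirr}
Assume \eqref{e.range}. An absolutely irreducible $f\in V_D$ has at most $\frac{11}{10}Q^{n-1}$ zeros in $E^n$.
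\end{lemma}

\begin{proof}
If $n=2$, then $r\ge r_0=\binom{D+1}{2}+3$. By \eqref{e.AP} the relative excess over $Q^{n-1}$ is at most $2^{-r_0}+(D-1)(D-2)2^{-r_0/2}$.

If $n\ge3$, then $r\ge r_0=\binom{D+2}{3}+4$. By \eqref{e.CM} the relative excess is at most $(D-1)(D-2)2^{-r_0/2}+5D^{13/3}2^{-r_0}$.

Increasing $D\ge3$ by $1$ increases $r_0$ by at least $4$, so every term decreases. At $D=3$ the two bounds are less than $0.091$ and $0.052$, respectively.
\end{proof}

The next count follows \cite[proof of Proposition 2.7]{Poo}.

\begin{lemma}\label{lem.beta}
Let $n\ge2$. Put $\beta_d=q^{-m_d}\sum_f\deg f$, where $f$ runs over the elements of $V_d$ that are irreducible over $\F_q$ but not absolutely irreducible. Then $\beta_2\le\frac13$, $\beta_3\le\frac18$, and $\beta_d\le\frac d4\,2^{1-d^2/4}\le\frac18$ for $d\ge4$.
\end{lemma}

\begin{proof}
Up to a scalar, such an $f$ is the product of the $e\ge2$ conjugates of a polynomial over $\F_{q^e}$ of degree at most $\lfloor d/e\rfloor$. We count these factors up to scalars and use $(q^e-1)/(q-1)\ge2^e-1$. This gives
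\[ \beta_d\le\sum_{e=2}^d\frac{\lfloor d/e\rfloor}{2^e-1}\,q^{-M_e},\qquad M_e=m_d-e\,m_{\lfloor d/e\rfloor}. \]
The polynomial $m_t=\prod_{i=1}^n(1+t/i)$ has nonnegative coefficients and constant term $1$, and its coefficient of $t^2$ is at least $\frac12$. Hence
\[ M_e\ge m_d-e\,m_{d/e}\ge1-e+\frac{d^2}{2}\Big(1-\frac1e\Big). \]
For $d=2$ we get $M_2\ge0$, so $\beta_2\le\frac13$. For $d=3$ we get $M_3\ge1$ and $M_2=M_3+m_1\ge4$, so $\beta_3\le\frac1{48}+\frac1{14}<\frac18$. For $d\ge4$, the lower bound is concave in $e$, and its values at $e=2$ and $e=d$ are at least $d^2/4-1$. It remains to note that $\sum_{e\ge2}1/(e(2^e-1))=0.242\ldots<\frac14$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm.main}]
Assume \eqref{e.range}. Let $I_d$ be the number of pairs $(f,a)\in V_d\times E^n$ such that $f$ is irreducible over $\F_q$ and $f(a)=0$. A nonzero $f$ has at most $(\deg f)Q^{n-1}$ zeros. So Lemmas~\ref{lem.absirr} and~\ref{lem.beta} give
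\[ I_{D-1}\le\Big(\frac{11}{10}+\frac13\Big)q^{-v}Q^n,\qquad I_D\le\Big(\frac{11}{10}+\frac18\Big)q^uQ^n. \]
A point violating (I) is a zero of an irreducible element of $V_{D-1}$. Since $v\ge3$, there are at most $I_{D-1}\le\frac{43}{240}Q^n$ such points.

Suppose $a$ satisfies (I) and violates (S). Then at least $q^{u+1}-1$ nonzero elements of $V_D$ vanish at $a$, and by (I) all of them are irreducible. The number of such $a$ is at most
\[ \frac{I_D}{q^{u+1}-1}\le\frac{49}{40}\cdot\frac{Q^n}{q-q^{-u}}\le\frac{49}{40}\cdot\frac23\,Q^n=\frac{196}{240}Q^n. \]
Since $43+196<240$, some $a\in E^n$ satisfies both (I) and (S).
\end{proof}

\section{Proof of Theorem~\ref{thm.density}(a)}\label{sect.plane}

In this section $F=\F_q$ is fixed, $n=2$ and $d\to\infty$. We write $\pi_d$ for $\pi_{2,d}$, and
\[ \kappa_d(P)=m_d-H_P(d),\qquad g=\tfrac12(d-1)(d-2)=m_d-3d. \]
We will compare closed points of degrees $r$ and $r-d$ on a plane curve of degree $d$. This is a statistical version of the elementary biliaison of liaison theory. The comparison rests on the fact that both kinds of points equidistribute in the Picard group. It yields a recursion that determines the limits.

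In the next two lemmas, $C\subset\PP^2$ is a geometrically integral curve of degree $d$ over $\F_q$, possibly singular. We denote its smooth locus by $U$ and its normalization by $\widetilde C$. We let $\tilde g$ be the genus of $\widetilde C$ and put $h=|\Pic^0(C)|$. All error terms are uniform in $C$. For the basic facts on singular curves used below, see \cite[Chapters IV and V]{SerreAG}. We also use Serre's bound \cite{Serre}: any plane curve of degree $d$ has at most $dQ+1$ points over $\F_Q$.

\begin{lemma}\label{lem.classnumber}
We have $h\le q^g\,2^{d+o(d)}$.
\end{lemma}

\begin{proof}
Let $x$ run over the singular closed points of $C$, and $y$ over the closed points of $\widetilde C$ above them. The exact sequence
\[ 1\to\prod_x\widetilde\OO_x^\times/\OO_x^\times\to\Pic^0(C)\to\Pic^0(\widetilde C)\to1 \]
gives
\[ h=|\Pic^0(\widetilde C)|\;q^{g-\tilde g}\;\frac{\prod_y(1-q^{-\deg y})}{\prod_x(1-q^{-\deg x})}. \]
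By the class number formula for $\widetilde C$, it follows that $h/q^g$ is the value at $T=1/q$ of $(1-T)(1-qT)Z_C(T)$, where $Z_C$ is the zeta function of $C$. Writing $N_j=|C(\F_{q^j})|$, we obtain
\[ \log\frac{h}{q^g}=\sum_{j\ge1}\frac{N_j-q^j-1}{jq^j}\le\sum_{j\ge1}\frac1j\min\big(q^j,\ d,\ d^2q^{-j/2}\big). \]
The three bounds come from $N_j\le|\PP^2(\F_{q^j})|$, from Serre's bound, and from \eqref{e.AP}; the last also guarantees convergence. Put $\ell=\log_qd$. The terms with $j\le\ell$ or $j>2\ell$ contribute $O(d/\ell)$. The terms with $\ell<j\le2\ell$ contribute at most $d(\log2+o(1))$.
\end{proof}

If $P\in U(\F_{q^s})$ has degree exactly $s$ over $\F_q$, let $[P]\in\Pic^s(C)$ be the class of the corresponding closed point. Our values of $s$ are too small for Weil's theorem to control each class separately. A variance estimate, of the kind familiar for primes in arithmetic progressions, is enough.

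\begin{lemma}\label{lem.equi}
Uniformly for $s\ge g+3d/2$ and $A\subset\Pic^s(C)$, the number of $P\in U(\F_{q^s})$ of degree exactly $s$ with $[P]\in A$ is $q^s(|A|/h+o(1))$. Only $o(q^s)$ points of $C(\F_{q^s})$ are singular or have degree less than $s$.
\end{lemma}

\begin{proof}
There are at most $g$ singular points, and $O(dq^{s/2})$ points over proper subfields of $\F_{q^s}$. This proves the last assertion. By \eqref{e.AP}, it also shows that $M=|U(\F_{q^s})|$ equals $q^s(1+o(1))$.

For arbitrary $P\in U(\F_{q^s})$, with closed point $x$, put $[P]=\OO_C(x)^{\otimes s/\deg x}$. Let $\nu(L)$ be the number of $P\in U(\F_{q^s})$ with $[P]=L$.

We have $\Pic(C)\cong\Pic^0(C)\times\mathbb Z$. So a nontrivial character $\chi$ of $\Pic^0(C)$ extends to a character of $\Pic(C)$ of finite order. The conductor of $C$ is a divisor $\mathfrak c$ on $\widetilde C$ of degree $2(g-\tilde g)$, with support $\widetilde C\setminus U$. The group $\Pic(C)$ is a quotient of the ray class group modulo $\mathfrak c$. Thus $\chi$ is a ray class character that is nontrivial in degree $0$. By Weil's theorem (see \cite[Chapter 9]{Rosen}),
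\[ \prod_{x\in U}\big(1-\chi(\OO_C(x))T^{\deg x}\big)^{-1} \]
is a polynomial of degree at most $2\tilde g-2+\deg\mathfrak c=2g-2$, whose inverse roots have absolute value at most $\sqrt q$. Taking its logarithmic derivative gives $|\sum_L\nu(L)\chi(L)|\le2gq^{s/2}$.

Parseval's identity now gives $\sum_{L\in\Pic^s(C)}(\nu(L)-M/h)^2\le4g^2q^s$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem.classnumber},
\[ q^{-s}\sum_{L\in\Pic^s(C)}\Big|\nu(L)-\frac Mh\Big|\le2g\,(hq^{-s})^{1/2}\le d^2\big(2^{d+o(d)}q^{-3d/2}\big)^{1/2}=o(1).\qedhere \]
\end{proof}

The proportion of forms in $S_d$ that are reducible over $\F_q$ is at most
\[ \sum_{1\le i\le d/2}q^{m_i+m_{d-i}-m_d}=\sum_{1\le i\le d/2}q^{1-i(d-i)}\le dq^{2-d}. \]
Together with Lemma~\ref{lem.beta}, this shows that the proportion of forms that are not absolutely irreducible is $o(1/d)$. Consider pairs $(f,P)$ with $0\ne f\in S_d$, $P\in\PP^2(\F_{q^s})$ and $f(P)=0$; we call them \emph{incident pairs over $\F_{q^s}$}. By Serre's bound,
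\begin{equation}\label{e.badpairs}
\text{$f$ is absolutely irreducible in all but $o(q^{m_d+s})$ incident pairs.}
\end{equation}

\begin{proposition}\label{prop.recursion}
For fixed $k\ge1$ and $c\ge0$,
\[ q^c(1-q^{-k})\,\pi_d(k,c)=\pi_{d-1}(k-1,c)+o(1). \]
\end{proposition}

\begin{proof}
Put $r=m_d-k+c$ and $r'=r-d=m_{d-1}-(k-1)+c$. Both are at least $g+2d-k$, so Lemma~\ref{lem.equi} applies to them for large $d$.

Let $f\in S_d$ be absolutely irreducible, with zero locus $C$. The restriction map $S_d\to H^0(C,\OO_C(d))$ is surjective with kernel $\F_qf$, and $S_{d-1}\to H^0(C,\OO_C(d-1))$ is bijective. So for smooth points $P$ and $P'$ of $C$, of degrees exactly $r$ and $r'$,
\begin{align*}
\kappa_d(P)&=1+h^0\big(\OO_C(d)\otimes[P]^{-1}\big),\\
\kappa_{d-1}(P')&=h^0\big(\OO_C(d-1)\otimes[P']^{-1}\big).
\end{align*}
Both line bundles have degree $d^2-r$. Let $b$ be the average, over all absolutely irreducible $f\in S_d$, of the proportion of $L\in\Pic^{d^2-r}(C)$ with $h^0(L)=k-1$.

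First count the incident pairs $(f,P)$ over $\F_{q^r}$ with $\kappa_d(P)=k$. Summing over $P$ gives $(q^k-1)\pi_d(k,c)|\PP^2(\F_{q^r})|$. Summing over $f$, and using Lemma~\ref{lem.equi} and \eqref{e.badpairs}, gives $q^{m_d+r}(b+o(1))$. Hence
\[ q^c(1-q^{-k})\,\pi_d(k,c)=b+o(1). \]

Next count the incident pairs $(f,P')$ over $\F_{q^{r'}}$ with $\kappa_{d-1}(P')=k-1$. Summing over $f$ gives $q^{m_d+r'}(b+o(1))$. On the other hand, every $P'\in\PP^2(\F_{q^{r'}})$ is a zero of at least $q^{m_d-r'}-1$ nonzero forms of degree $d$, and $m_d-r'\to\infty$. Hence $\pi_{d-1}(k-1,c)\le b+o(1)$. The same count with the condition $\kappa_{d-1}(P')\ne k-1$ gives $1-\pi_{d-1}(k-1,c)\le1-b+o(1)$. So $\pi_{d-1}(k-1,c)=b+o(1)$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm.density}(a)]
The numbers $w(k,c)$ satisfy the recursion $q^c(1-q^{-k})w(k,c)=w(k-1,c)$. Applying Proposition~\ref{prop.recursion} $k$ times, we get
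\begin{equation}\label{e.iterate}
\pi_d(k,c)-w(k,c)=\frac{q^{-kc}}{\eta_k}\big(\pi_{d-k}(0,c)-w(0,c)\big)+o(1).
\end{equation}
For $u\ge0$ put $\lambda(u)=\sup_{c\ge u}\limsup_{d}|\pi_d(0,c)-w(0,c)|$, so that $\lambda(u)\le1$. By \eqref{e.iterate}, it suffices to prove that $\lambda(0)=0$.

Fix $c\ge0$ and let $r=m_d+c$. We have
\[ \sum_{k\ge0}\pi_d(k,k+c)=1=\sum_{k\ge0}w(k,k+c); \]
the second equality is the classical Durfee rectangle identity. By \eqref{e.AP} and \eqref{e.badpairs}, there are $O(q^{m_d+r})$ incident pairs over $\F_{q^r}$. Hence $\sum_k(q^k-1)\pi_d(k,k+c)=O(1)$, so the tails of the first sum are small uniformly in $d$. Subtracting the two sums and using \eqref{e.iterate}, we obtain
\[ \limsup_d|\pi_d(0,c)-w(0,c)|\le\sum_{k\ge1}\frac{q^{-k(k+c)}}{\eta_k}\,\lambda(c+1). \]
Thus $\lambda(u)\le Bq^{-u}\lambda(u+1)$, where $B=\sum_{k\ge1}q^{-k^2}/\eta_k$. It follows that $\lambda(0)\le B^Nq^{-N(N-1)/2}$ for every $N$, and so $\lambda(0)=0$.
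\end{proof}

\section{Proof of Theorem~\ref{thm.density}(b)}\label{sect.high}

Here we use the method of moments. It extends the inclusion--exclusion argument of \cite{ALY}, which involves intersections of up to three hypersurfaces.

Call $(f_1,\ldots,f_j)\in S_d^j$ \emph{good} if, for every $i\le j$, the forms $f_1,\ldots,f_i$ generate a prime ideal of height $i$ in $\overline{\F}_q[x_0,\ldots,x_n]$. The empty tuple is good. The next proof makes partial derivatives independent of one another. This idea is due to Poonen \cite[Lemma 2.6]{Poo} and is also used in \cite{ALY}.

\begin{lemma}\label{lem.bertini}
Fix $q$ and $j\ge1$. For $n\ge j(j+3)+2$ and $d\ge1$, the proportion of tuples in $S_d^j$ that are not good is $O(d^{j+2}q^{-n-d})$, with an implied constant depending only on $q$ and $j$.
\end{lemma}

\begin{proof}
For $d=1$, being good means being linearly independent, and the bound is clear. Let $d\ge2$ and put $N=n-j(j+3)$. Rename $j(j+2)$ of the variables as $z_{t,b}$, where $1\le t\le j+2$ and $1\le b\le j$, and denote the remaining variables collectively by $y$. Write a uniformly random tuple as
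\[ f_i=f_i^0+\sum_{t,b}z_{t,b}\,g_{i,t,b}(y), \]
where $f_i^0$ collects all the other monomials. Condition on the $f_i^0$. The $g_{i,t,b}$ are then independent uniformly random forms of degree $d-1$ in $y$. The Jacobian minor
\[ J_t=\det\Big(\frac{\partial f_i}{\partial z_{t,b}}\Big)_{i,b}=\det\Big(\frac{\partial f_i^0}{\partial z_{t,b}}+g_{i,t,b}\Big)_{i,b} \]
depends only on those $g_{i,t,b}$ with the given index $t$.

Suppose $J_1,\ldots,J_{t-1}$ have been chosen and cut out a set of codimension $t-1$ in $\mathbb A^{n+1}$. By B\'ezout's inequality this set has at most $(jd)^{t-1}$ irreducible components $W$ over $\overline{\F}_q$. Since $\dim W\ge n-j$, at least $N$ of the variables $y$ are algebraically independent on $W$. So each entry of the matrix defining $J_t$, restricted to $W$, is uniformly distributed on a subset of the function field of $W$ with at least $q^R$ elements, where
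\[ R=\binom{N+d-2}{d-1}\ge N+d-2. \]
The entries are independent. By the Schwartz--Zippel lemma, $J_t$ vanishes identically on $W$ with probability at most $jq^{-R}$. Summing over $W$ and $t$, we find that $J_1,\ldots,J_{j+2}$ cut out a set of codimension $j+2$, except with probability $O(d^{j+2}q^{-n-d})$.

Suppose they do, and let $i\le j$. Outside this set the Jacobian matrix of $f_1,\ldots,f_i$ has rank $i$. Every component of the scheme $f_1=\cdots=f_i=0$ has codimension at most $i$. It follows that this scheme is a complete intersection of codimension $i$, and is regular in codimension $1$. It is normal by Serre's criterion, and connected because it is a cone. Hence it is integral, and the tuple is good.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm.density}(b)]
Fix $u\in\mathbb Z$, and put $r=m_d+u$ and $Q=q^r$. Let $a$ be uniformly random in $\F_Q^{n+1}$. Let $\kappa$ be the dimension of the space $K_a$ of forms in $S_d$ that vanish at $a$. The event $a=0$ has probability tending to $0$, so we may work with $a$ in place of a random point of $\PP^n(\F_Q)$.

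Consider any sequence of pairs $(n,d)$ with $n\to\infty$. After passing to a subsequence, we may assume that $\Pr(\kappa=k)$ converges to some $p_k$ for every $k$. It suffices to show that $p_k=w(k,k+u)$ whenever $k+u\ge0$.

The number of linearly independent $j$-tuples in $K_a$ is $X_j(\kappa)$, where $X_j(k)=\prod_{i=0}^{j-1}(q^k-q^i)$. Let $Y_j$ be the number of good $j$-tuples in $K_a$. Let $Z_j$ be the number of linearly independent $j$-tuples in $K_a$ that are not good, but whose first $j-1$ entries form a good tuple. We claim that for fixed $j$ their expectations satisfy
\begin{equation}\label{e.YZ}
\Ex\,Y_j=q^{-uj}+o(1),\qquad\Ex\,Z_j=o(1).
\end{equation}

Indeed, $Q\ge q^{n+d+u}$, and a good tuple defines an absolutely irreducible variety of degree at most $d^j$. By \eqref{e.CM}, such a tuple vanishes at $a$ with probability $Q^{-j}(1+o(1))$. By Lemma~\ref{lem.bertini} there are $q^{jm_d}(1+o(1))$ good tuples. This proves the first estimate.

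In a tuple of the kind counted by $Z_j$, the form $f_j$ is not a linear combination of $f_1,\ldots,f_{j-1}$. As all the degrees are equal, it lies outside the prime ideal that they generate. So the tuple defines a set of pure codimension $j$ and degree at most $d^j$. This set contains $a$ with probability at most $d^jQ^{-j}$; see \cite[Lemma 2.1]{CM}. Lemma~\ref{lem.bertini} now gives $\Ex\,Z_j=O(d^{2j+2}q^{-n-d})=o(1)$, proving \eqref{e.YZ}.

Extending a good tuple by one independent element of $K_a$ shows that $Y_j\,(q^\kappa-q^j)=Y_{j+1}+Z_{j+1}$. So for $T>j$, the event $\kappa>T$ contributes $O(q^{-T})$ to $\Ex\,Y_j$. On the event $\kappa\le T$ we have
\[ 0\le X_j(\kappa)-Y_j\le q^{jT}(Z_1+\cdots+Z_j), \]
because $X_j(\kappa)=Y_j$ when $Z_1=\cdots=Z_j=0$. Letting first $n\to\infty$ and then $T\to\infty$, we deduce from \eqref{e.YZ} that
\begin{equation}\label{e.moments}
\sum_{l\ge0}p_lX_j(l)=q^{-uj}\qquad\text{for all } j\ge0.
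\end{equation}

It remains to invert \eqref{e.moments}. The Gaussian binomial coefficients satisfy
\[ \binom lj_q=\frac{X_j(l)}{q^{j^2}\eta_j},\qquad\binom{k+i}{k}_q=q^{ki}\frac{\eta_{k+i}}{\eta_k\eta_i}. \]
By $q$-binomial inversion, the sum $\sum_{i\ge0}(-1)^iq^{i(i-1)/2}\binom{k+i}{k}_q\binom{l}{k+i}_q$ equals $1$ if $l=k$ and $0$ otherwise. Multiply it by $p_l$ and sum over $l$. By \eqref{e.moments} the double series converges absolutely, and we obtain
\begin{align*}
p_k&=\frac{q^{-k(k+u)}}{\eta_k}\sum_{i\ge0}\frac{(-1)^iq^{-i(i+1)/2-i(k+u)}}{\eta_i}\\
&=\frac{q^{-k(k+u)}}{\eta_k}\prod_{t\ge1}\big(1-q^{-(k+u+t)}\big),
\end{align*}
where the last step is Euler's identity. For $k+u\ge0$ this is $w(k,k+u)$, as required.
\end{proof}

\end{document}
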